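\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm c}}
\newcommand{\db}{\bar\partial}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\title{The volume of pseudoeffective classes and the Chern character of multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Xia computed the growth of the spaces of $L^2$ holomorphic sections of a pseudoeffective line bundle in terms of a non-pluripolar volume. We extend their formula to all closed positive $(1,1)$-currents $\theta+\ddc u$ on a compact K\"ahler manifold, with no integrality condition on the class. Holomorphic sections are replaced by almost holomorphic ones, which we count exactly by a Riemann--Roch theorem with singular weights. We also extend the formula to every cohomological degree: the Chern characters $k^{-p}\ch_p(\I(ku))$ converge, and the limits are determined by non-pluripolar products of the $\I$-model envelope of $u$.
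\end{abstract}

\section{Introduction}

Asymptotic Riemann--Roch theorems count the sections of a high power of a line bundle by an integral of its curvature. For smooth metrics the basic tool is Demailly's holomorphic Morse inequalities \cite{Dem85}. Bonavero \cite{Bon98} allowed analytic singularities, and Darvas--Xia \cite{DX22,DX24a} treated all positively curved singular metrics.

The curvature side of these formulas makes sense for any closed positive $(1,1)$-current, while the counting side appears to need an integral class. This restriction is serious, since a non-projective K\"ahler manifold has many big classes but no big line bundle. The purpose of this paper is to remove it.

\paragraph{The volume of a pseudoeffective class.}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let $\theta$ be a smooth closed real $(1,1)$-form, and put $\ddc=\frac{i}{2\pi}\partial\db$. We write $\PSH(X,\theta)$ for the set of quasi-psh functions $u$ with $\theta_u:=\theta+\ddc u\geq0$. Powers $\theta_u^p$ are non-pluripolar products \cite{BEGZ10}, and braces denote cohomology classes. The multiplier ideal $\I(u)$ consists of the holomorphic germs $f$ with $|f|^2e^{-u}$ integrable. The $\I$-model envelope of $u$ is
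\[
P[u]_\I=P^\theta[u]_\I:=\sup\{w\in\PSH(X,\theta):\ w\leq0,\ \I(tw)\subseteq\I(tu)\text{ for all }t>0\}.
\]
Suppose that $\theta$ is the Chern form of a holomorphic line bundle $L$, and that $T$ is a holomorphic vector bundle of rank $r$. The main theorem of \cite{DX24a} states that
\begin{equation}\label{eq:DX}
\lim_{k\to\infty}\frac1{k^n}h^0(X,T\otimes L^k\otimes\I(ku))=\frac r{n!}\int_X\theta^n_{P[u]_\I}.
\end{equation}
The same paper treats $\mathbb R$-divisors on projective manifolds. Later work concerns restricted volumes \cite{DX24b}, graded linear series \cite{Fin26}, higher cohomology \cite{CSWZ26} and sequences of line bundles \cite{LMMW26}; see also \cite[Section 7.4]{Xia26}. In these counting results the line bundles are holomorphic.

For a general class we use smooth bundles. A \emph{unitary bundle} $E$ is a smooth Hermitian vector bundle with a unitary connection $\nabla$. We put $\Theta(E)=\frac i{2\pi}\nabla^2$ and $\db_E=\nabla^{0,1}$. For every $\theta$ there are unitary line bundles $L_k$ with
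\begin{equation}\label{eq:Lk}
\sup_k\|\Theta(L_k)-k\theta\|_{C^0}<\infty
\end{equation}
(Section~\ref{sec:unitary}). In general $\db_{L_k}^2\neq0$, and the equation $\db_{L_k}s=0$ has no non-zero solution, so we count approximate solutions.

Given a quasi-psh function $\varphi$, put $\|s\|^2_\varphi=\int_X|s|^2e^{-\varphi}\omega^n$. Let $\W(E,\varphi)$ be the Hilbert space of sections for which $\|s\|^2_\varphi+\|\db_Es\|^2_\varphi$ is finite, the derivative being distributional. A subspace of $\W(E,\varphi)$ is \emph{$\lambda$-small} if $\|\db_Es\|^2_\varphi\leq\lambda\|s\|^2_\varphi$ on it. We define
\[
N(E,\varphi;\lambda):=\sup\{\dim V:\ V\subseteq\W(E,\varphi)\text{ is $\lambda$-small}\}.
\]
This is the spectral counting function of the weighted $\db$-Laplacian. For a holomorphic bundle with its Chern connection, $N(E,\varphi;0)=h^0(X,E\otimes\I(\varphi))$.

\begin{theorem}\label{thm:vol}
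Let $\theta$ be any smooth closed real $(1,1)$-form and let $u\in\PSH(X,\theta)$. Let $L_k$ satisfy \eqref{eq:Lk}, and let $T$ be a unitary bundle of rank $r$. If $\lambda_k\to\infty$ and $\lambda_k/k\to0$, then
\begin{equation}\label{eq:vol}
\lim_{k\to\infty}\frac1{k^n}N(T\otimes L_k,ku;\lambda_k)=\frac r{n!}\int_X\theta^n_{P[u]_\I}.
\end{equation}
If $\theta_u$ is a K\"ahler current, the condition $\lambda_k\to\infty$ can be weakened to $k\lambda_k\to\infty$.
\end{theorem}

The condition $\lambda_k/k\to0$ cannot be relaxed, as Weyl's law shows for $\theta=0$ and $u=0$. For smooth weights, counts of this kind go back to \cite{Dem85}. Approximating bundles $L_k$ were used for transcendental K\"ahler classes by Laeng \cite{Lae02} and Popovici \cite{Pop13}.

\paragraph{Chern characters of multiplier ideals.}
There is also a version of \eqref{eq:DX} that involves no auxiliary bundle and holds in every degree. Recall that a coherent sheaf on $X$ has a Chern character with components $\ch_p\in H^{2p}(X,\mathbb Q)$ \cite{AH62}.

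\begin{theorem}\label{thm:ch}
For every quasi-psh function $u$ on $X$ and $0\leq p\leq n$, the limit
\[
s_p(u):=\lim_{k\to\infty}k^{-p}\ch_p(\I(ku))\in H^{2p}(X,\mathbb R)
\]
exists. If $u\in\PSH(X,\theta)$, then
\begin{equation}\label{eq:ch}
\sum_{j=0}^p\frac{\{\theta\}^{p-j}}{(p-j)!}\,s_j(u)=\frac1{p!}\big\{\theta^p_{P[u]_\I}\big\}
\end{equation}
holds for $p=n$. It holds for all $p$ when $\int_X\theta^n_{P[u]_\I}>0$.
\end{theorem}

The last condition can always be arranged by adding a K\"ahler form to $\theta$, so \eqref{eq:ch} determines all the classes $s_p(u)$. The proof also identifies $p!$ times the left side of \eqref{eq:ch} with the cohomological product of Cao \cite{Cao14} and Demailly \cite{Dem15}.

Formula \eqref{eq:DX} corresponds to an integral class and $p=n$. Indeed, its upper bound is contained in Theorem~\ref{thm:vol}. If the volume is positive then $X$ is projective, and $h^0$ differs from the Euler characteristic by $O(k^{n-1})$ \cite{Mat14}. The Riemann--Roch theorem and \eqref{eq:ch} then give equality.

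\paragraph{A Riemann--Roch theorem with singular weights.}
The two theorems are linked by an exact formula. Put
\[
\chi(E,\varphi):=\int_X\ch(E)\ch(\I(\varphi))\td(X).
\]
We give $K_X$ the metric induced by $\omega$, and we measure endomorphism-valued forms in the operator norm.

\begin{theorem}\label{thm:RR}
There is a constant $C_0$, depending only on $(X,\omega)$, with the following property. Let $\alpha$ be a smooth closed real $(1,1)$-form, let $M\geq1$, and let $E$ be a unitary bundle of any rank with
\begin{equation}\label{eq:curv}
\Theta(E\otimes K_X^{-1})=(\alpha+M\omega)\Id+R,\qquad |R|_\omega\leq b.
\end{equation}
Then for every $\varphi\in\PSH(X,\alpha)$,
\[
N(E,\varphi;\lambda)=\chi(E,\varphi)\qquad\text{whenever}\quad C_0b^2/M\leq\lambda\leq M.
\]
\end{theorem}

For $b=0$ this is Nadel vanishing combined with the Riemann--Roch theorem. For smooth weights it comes from the spectral gap of the spin$^c$ Dirac operator \cite{BU96,MM02}. One consequence is the following substitute, on K\"ahler manifolds, for the uniform Castelnuovo--Mumford regularity of multiplier ideals.

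\begin{corollary}\label{cor:bounded}
There is a constant $C$ such that $\|\ch_p(\I(\varphi))\|\leq Ck^p$ for all $p$, all $k\geq1$ and all $\varphi\in\PSH(X,k\omega)$. In particular, for fixed $k$ these ideals have only finitely many Chern characters.
\end{corollary}

Let us outline the argument. As in \cite{DX24a}, we approximate $u$ from above by potentials with analytic singularities. The lower bound in \cite{DX24a} uses multiplication by global holomorphic sections, which are not available here. Instead, Theorem~\ref{thm:RR} allows us to replace the weight $u$ by its envelope. Near a density point of the set where the envelope vanishes, this weight is negligible at scale $k^{-1/2}$, and enough sections can be constructed locally. Theorem~\ref{thm:RR} also shows that $\chi(E,\varphi)$ is monotone in $\varphi$. Applying this to sufficiently many bundles $E$, we control the whole Chern character by a single Euler characteristic. We use the pluripotential theory of \cite{DX24a}, but not formula \eqref{eq:DX}.

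\paragraph{Organization.}
Section~\ref{sec:pre} collects the tools. Theorem~\ref{thm:RR} is proved in Section~\ref{sec:RR}, and Theorem~\ref{thm:ch} and Corollary~\ref{cor:bounded} in Section~\ref{sec:ch}, which also discusses the K\"ahler hypothesis. Theorem~\ref{thm:vol} is deduced in Section~\ref{sec:vol}.

\section{Preliminaries}\label{sec:pre}

\subsection{Envelopes and approximation}

We say that a quasi-psh function $v$ is \emph{resolved} by $\pi:Y\to X$ if $\pi$ is a composition of blow-ups with smooth centers and
\begin{equation}\label{eq:resolved}
v\circ\pi=\sum_ic_i\log|\sigma_i|^2+\text{smooth},\qquad c_i\geq0.
\end{equation}
Here the $\sigma_i$ define the components $D_i$ of a simple normal crossing divisor containing the exceptional locus, and they are measured in smooth metrics with $|\sigma_i|\leq1$. We then put $D=\sum c_iD_i$.

The next statement combines Demailly's approximation \cite{Dem15} with \cite[Section 2.3, Lemma 3.2, Corollary 3.4]{DX24a}.

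\begin{theorem}\label{thm:approx}
For $u\in\PSH(X,\theta)$ there are $\eps_j\searrow0$ and $u_j\in\PSH(X,\theta+\eps_j\omega)$ decreasing to $u$, each admitting a resolution, such that
\[
\I\big((1-2^{-j})^{-1}u_j\big)\subseteq\I(u),\qquad P^\theta[u]_\I\leq u_j+O(1),
\]
and
\begin{equation}\label{eq:massconv}
\lim_{j\to\infty}\int_X(\theta+\eps_j\omega)^n_{u_j}=\int_X\theta^n_{P^\theta[u]_\I}.
\end{equation}
The same sequence works for $\theta+t\omega$, for every $t\geq0$.
\end{theorem}

If $\{\theta\}$ is not big, both sides of \eqref{eq:massconv} vanish by continuity of the volume \cite{Bou02}. The envelope $\phi=P^\theta[u]_\I$ satisfies
\begin{equation}\label{eq:env}
\I(t\phi)=\I(tu)\quad(t>0),\qquad \theta^n_\phi\leq\mathbf 1_{\{\phi=0\}}\theta^n,
\end{equation}
by \cite[Proposition 2.18]{DX22} and \cite[Theorem 3.8]{DDL18}. We will also use the strong openness theorem \cite{GZ15}: $\I((1+\tau)\varphi)=\I(\varphi)$ for small $\tau>0$.

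Finally, we recall the $L^2$ estimate of H\"ormander and Demailly \cite{Dem82}. Norms are normalized so that $|d\bar z_j|=1$ for the K\"ahler form $i\sum dz_j\wedge d\bar z_j$. Let $(\Omega,\gamma)$ be a weakly pseudoconvex K\"ahler manifold, carrying a holomorphic line bundle with a singular metric of curvature at least $m\gamma$, where $m>0$. If $s$ is an $L^2$ form of type $(n,0)$ with values in this bundle, its orthogonal projection $f$ to the holomorphic forms satisfies
\begin{equation}\label{eq:L2}
\|s-f\|^2\leq(2\pi m)^{-1}\|\db s\|^2.
\end{equation}

\subsection{Chern characters in the case of analytic singularities}

Let $v$ be resolved by $\pi$. For suitable metrics on the $\mathcal O(D_i)$, there are $e_i\geq0$ and a K\"ahler form $\gamma_1$ on $Y$ with
\begin{equation}\label{eq:G}
\pi^*\omega+\ddc G\geq\gamma_1,\qquad G:=\sum e_i\log|\sigma_i|^2,
\end{equation}
see \cite[Lemma 3.5]{DP04}. In particular, $G$ descends to an $\omega$-psh function on $X$.

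We have $\pi_*\mathcal O(K_Y-\lfloor D\rfloor)=K_X\otimes\I(v)$ \cite[Proposition 5.8, Remark 5.9]{Dem12}. The higher direct images vanish, by Nadel's theorem applied over a ball of $X$ to the weight $v\circ\pi+\delta G+C|z\circ\pi|^2$ with $\delta>0$ small. The Grothendieck--Riemann--Roch theorem for compact complex manifolds \cite{BSW23} therefore gives
\begin{equation}\label{eq:GRR}
\ch(K_X)\ch(\I(v))\td(X)=\pi_*\big(\ch(\mathcal O(K_Y-\lfloor D\rfloor))\td(Y)\big).
\end{equation}

Let $\Psi_k$ be the ring automorphism of even cohomology that multiplies $H^{2p}$ by $k^{-p}$. Note that $\int_X\Psi_kx=k^{-n}\int_Xx$.

\begin{lemma}\label{lem:analytic}
If $v\in\PSH(X,\theta)$ admits a resolution, then $\Psi_k\ch(\I(kv))$ converges to a class $s(v)$, and
$e^{\{\theta\}}s(v)=\sum_p\{\theta_v^p\}/p!$.
\end{lemma}

\begin{proof}
Write \eqref{eq:GRR} for $kv$ and apply $\Psi_k$, which commutes with $\pi_*$. The limit is $s(v)=\pi_*e^{-\{D\}}$. Moreover $\pi^*\theta_v=[D]+\beta$ with $\beta$ smooth, and $\theta_v^p=\pi_*\beta^p$.
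\end{proof}

\subsection{Unitary bundles}\label{sec:unitary}

The integral classes form a lattice in $H^2(X,\mathbb R)$. Hence any smooth closed real $2$-form $\eta$ becomes integral after adding a harmonic form of norm at most some constant $b_X$. An integral closed form is the curvature of a unitary line bundle. We can thus choose unitary line bundles $A(\eta)$ with
\[
|\Theta(A(\eta))-\eta|_\omega\leq b_X.
\]

Coordinate balls will be taken in a fixed finite atlas, in which $\omega$ is comparable to the Euclidean metric. There are $\rho_0$ and $C$ such that for $0<\rho\leq\rho_0$ we can cover $X$ by balls $B_i$ of radius $\rho$, with at most $C$ of them through any point. We can also choose a subordinate partition of unity $\xi_i$ with $|d\xi_i|\leq C/\rho$. The constants in the next two lemmas depend only on $(X,\omega)$.

\begin{lemma}\label{lem:frame}
Suppose that $\Theta(E)=\ddc g\cdot\Id+R$ on a coordinate ball of radius $\rho$, with $g$ smooth and $|R|\leq b$. Then $E$ has a smooth frame on this ball in which the metric is $e^{-g}$ times the standard one and $\db_E=\db+a$, with $|a|\leq C\rho b$.
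\end{lemma}

\begin{proof}
After tensoring by the trivial holomorphic line bundle with metric $e^g$, we may assume that $g=0$. Extend a unitary basis at the center by radial parallel transport. In this frame the connection form at $z$ is $-2\pi i\int_0^1tR_{tz}(z,\cdot)\,dt$.
\end{proof}

Let $\mathcal D(E,\varphi)\subseteq\W(E,\varphi)$ be the span of the products $fe$, where $f$ is a section of $\I(\varphi)$ over an open set and $e$ is a smooth section of $E$ with compact support in that set. This space depends on $\varphi$ only through $\I(\varphi)$.

\begin{lemma}\label{lem:glue}
Suppose that $E$ has frames on the $B_i$ in which $\db_E=\db+a_i$, with $|a_i|\leq a\leq1/\rho$. Let $\|s\|_\varphi<\infty$. Let $f_i$ be sections over $B_i$ with holomorphic components in these frames, such that $\Delta:=\sum_i\|s-f_i\|^2_{\varphi,B_i}$ is finite. Then $s'=\sum\xi_if_i$ lies in $\mathcal D(E,\varphi)$, and
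\[
\|s'-s\|^2_\varphi\leq C\Delta,\qquad\|\db_Es'\|^2_\varphi\leq C\rho^{-2}\Delta+Ca^2\|s\|^2_\varphi.
\]
\end{lemma}

\begin{proof}
This follows from $s'-s=\sum\xi_i(f_i-s)$ and $\db_Es'=\sum\db\xi_i\otimes(f_i-s)+\sum\xi_ia_if_i$.
\end{proof}

\section{The Riemann--Roch theorem with singular weights}\label{sec:RR}

\subsection{Changing the weight}

We first show that the counting function is stable under limits that preserve the multiplier ideal. The lemma holds on any compact K\"ahler manifold.

\begin{lemma}\label{lem:stable}
Let $E$ be a unitary bundle and let $\varphi$ be quasi-psh.
\begin{itemize}
\item[\textup{(i)}] $\mathcal D(E,\varphi)$ is dense in $\W(E,\varphi)$.
\item[\textup{(ii)}] Let $\underline\varphi$ and $\varphi_j$ be quasi-psh, with $\varphi_j\to\varphi$ a.e. Assume that for some constant $K$,
\[
\underline\varphi\leq\varphi_j\leq K,\qquad\ddc\varphi_j\geq-K\omega,\qquad\I(\underline\varphi)=\I(\varphi_j)=\I(\varphi).
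\]
If $N(E,\varphi_j;\lambda)=d<\infty$ for all $j$ and all $\lambda\in[\lambda_0,\lambda_1)$, then $N(E,\varphi;\lambda)=d$ for the same $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Say $\ddc\varphi\geq-K\omega$, and let $\rho$ be small in terms of $K$ and $E$. Lemma~\ref{lem:frame} with $g=0$ gives frames with $|a_i|\leq1$. In centered coordinates on $B_i$, the weight $\varphi+\rho^{-2}|z|^2$ differs from $\varphi$ by at most $1$, and its curvature is at least $C^{-1}\rho^{-2}\omega$. Given $s\in\W=\W(E,\varphi)$, apply \eqref{eq:L2} to its components. We obtain holomorphic $f_i$ with $\Delta\leq C\rho^2\|s\|^2_\W$. By Lemma~\ref{lem:glue}, the section $s^\rho=\sum\xi_if_i\in\mathcal D(E,\varphi)$ satisfies
\begin{equation}\label{eq:srho}
\|s^\rho-s\|_\varphi\leq C\rho\|s\|_\W,\qquad\|s^\rho\|_\W\leq C\|s\|_\W.
\end{equation}
So $s^\rho\to s$ weakly in $\W$ as $\rho\to0$, and a weakly dense subspace is dense.

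(ii) Let $\lambda_0\leq\lambda<\lambda'<\lambda_1$. By (i), a finite-dimensional $\lambda$-small space for $\varphi$ can be perturbed to a subspace of $\mathcal D(E,\varphi)$ on which $\|\db_Es\|^2_\varphi/\|s\|_\varphi^2<\lambda'$. On this subspace both norms are finite for $\underline\varphi$. By dominated convergence it is $\lambda'$-small for $\varphi_j$ when $j$ is large. Hence $N(E,\varphi;\lambda)\leq d$.

For the reverse inequality, take orthonormal bases of $d$-dimensional $\lambda$-small spaces for the $\varphi_j$. Since $\varphi_j\leq K$ and $\db_E$ has injective symbol, they are bounded in the unweighted Sobolev space $W^{1,2}$. Along a subsequence they converge weakly in $W^{1,2}$ and a.e. Let $s_j\to s$ be a linear combination of the basis vectors with fixed coefficients. It suffices to prove that
\begin{equation}\label{eq:noloss}
\|\db_Es\|_\varphi\leq\liminf_j\|\db_Es_j\|_{\varphi_j},\qquad\|s\|_\varphi=\lim_j\|s_j\|_{\varphi_j}.
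\end{equation}
For the inequality, use weak lower semicontinuity with the bounded density $\min(m,\inf_{j\geq m}e^{-\varphi_j})$, and let $m\to\infty$.

For the equality, by Vitali's theorem we need $|s_j|^2e^{-\varphi_j}$ to be uniformly integrable. Form $s_j^\rho=\sum\xi_if_{i,j}$ as in (i), using the weight $\varphi_j$. Since \eqref{eq:srho} is uniform in $j$, it is enough to treat $s_j^\rho$ for a fixed $\rho$. The components of $f_{i,j}$ are bounded in $L^2(B_i)$, and they lie in the closed subspace $H^0(B_i,\I(\underline\varphi))$ of $\mathcal O(B_i)$. By the closed graph theorem, this Fr\'echet space maps continuously to $L^2(\operatorname{supp}\xi_i,e^{-\underline\varphi})$. By Montel's theorem, $(s_j^\rho)_j$ is therefore relatively compact for $\|\cdot\|_{\underline\varphi}$. So $|s_j^\rho|^2e^{-\varphi_j}\leq|s_j^\rho|^2e^{-\underline\varphi}$ is uniformly integrable.
\end{proof}

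\subsection{Weights with normal crossing singularities}

The next proof follows the spectral gap argument of \cite{BU96,MM02}. The additional difficulty is that smoothing the weight destroys positivity near the divisor. We absorb this loss in the gradient term of the Bochner--Kodaira formula.

\begin{proposition}\label{prop:snc}
Let $(Y,\gamma)$ be a compact K\"ahler manifold of dimension $n$. Let $\psi=\sum\nu_i\log|\sigma_i|^2$, where the $\sigma_i$ define the components of a simple normal crossing divisor and $0\leq\nu_i<1$. Let $F$ be a unitary bundle and $\beta$ a smooth real $(1,1)$-form with
\[
\Theta(F)=\beta\,\Id+R,\qquad\beta+\ddc\psi\geq M\gamma,\qquad|R|_\gamma\leq b,
\]
where $M>0$. Then, for a constant $C_n$ depending only on $n$,
\[
N(K_Y\otimes F,\psi;\lambda)=\int_Y\ch(K_Y\otimes F)\td(Y)\qquad\text{whenever}\quad C_nb^2/M\leq\lambda<5M.
\]
\end{proposition}

\begin{proof}
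If $C_n$ is large and the range of $\lambda$ is non-empty, then $b/M$ is as small as we wish in terms of $n$. For $0<t\leq1$ put $\psi_t=\sum\nu_i\log(|\sigma_i|^2+t)$. There is $K>0$ with $\beta+\ddc\psi_t\geq(M-K)\gamma$ for all $t$. Moreover $\psi_t\to\psi$ smoothly away from the divisor as $t\to0$.

Multiply the metric of $F$ by $e^{-\psi_t}$ and use the unitary connection $\nabla-\partial\psi_t$. This leaves $\db_F$ unchanged and adds $\ddc\psi_t$ to the curvature. All norms and adjoints below refer to this metric.

Let $U_\rho=\{\min_i|\sigma_i|<\rho\}$. We claim that every smooth $F$-valued $(n,q)$-form $\eta$ satisfies
\begin{equation}\label{eq:hardy}
\|\eta\|^2_{U_\rho}\leq\kappa(\rho)\big(\|\nabla^{0,1}\eta\|^2+\|\eta\|^2\big),
\end{equation}
where $\kappa(\rho)$ is independent of $t$ and tends to $0$ with $\rho$. Indeed, a smooth function $f$ with compact support in the unit disc satisfies $\|f\|_{L^m}\leq C_m\|\partial f/\partial\bar z\|_{L^2}$ for all finite $m$. For $0\leq\nu<1$, H\"older's inequality then gives $\delta>0$ with
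\[
\int_{|z|<\rho}\frac{|f|^2}{(|z|^2+t)^\nu}\leq\int_{|z|<\rho}\frac{|f|^2}{|z|^{2\nu}}\leq C\rho^\delta\int\Big|\frac{\partial f}{\partial\bar z}\Big|^2\leq2C\rho^\delta\int\frac{|\partial f/\partial\bar z|^2}{(|z|^2+t)^\nu}.
\]
In charts adapted to the divisor, $e^{-\psi_t}$ is uniformly comparable to $\prod(|z_i|^2+t)^{-\nu_i}$. In local frames, $\nabla^{0,1}$ differs from the componentwise $\db$ by a bounded term independent of $t$. So \eqref{eq:hardy} follows from a partition of unity and Fubini's theorem.

The Bochner--Kodaira formula for $(n,q)$-forms (see \cite[Section 1.4]{MM07}) reads
\[
\|\db_F\eta\|^2+\|\db_F^*\eta\|^2=\|\nabla^{0,1}\eta\|^2+2\pi\big\langle[\beta+\ddc\psi_t+R^{1,1},\Lambda]\eta,\eta\big\rangle.
\]
It does not require $\db_F^2=0$. Indeed, in normal coordinates $\db_F=\sum d\bar z_j\wedge\nabla_{\bar j}$ and $\db_F^*=-\sum\iota_{\bar j}\nabla_j$, so only the commutators $[\nabla_j,\nabla_{\bar l}]$ enter its proof.

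Choose $\rho$ with $2\pi nK\kappa(\rho)\leq\min(1,M/10)$. Then let $t$ be so small that $\beta+\ddc\psi_t\geq0.99M\gamma$ outside $U_\rho$. For $q\geq1$, the formula and \eqref{eq:hardy} give
\[
\|\db_F\eta\|^2+\|\db_F^*\eta\|^2\geq(1.98\pi M-M/10-Cb)\|\eta\|^2\geq6M\|\eta\|^2,
\]
where from now on $C$ and $C'$ depend only on $n$.

Put $\mathsf D=\db_F+\db_F^*$. Write an $(n,\bullet)$-form as $\eta=\eta_0+\eta_+$, where $\eta_0$ is its $(n,0)$-component. The operator $\db_F^2=-2\pi iR^{0,2}\wedge$ has norm at most $Cb$ and raises the degree. Therefore
\begin{align}
\|\mathsf D\eta\|^2&=\|\db_F\eta\|^2+\|\db_F^*\eta\|^2+2\operatorname{Re}\langle\db_F^2\eta,\eta_+\rangle\notag\\
&\geq\|\db_F\eta_0\|^2+6M\|\eta_+\|^2-Cb\|\eta\|\|\eta_+\|\notag\\
&\geq\|\db_F\eta_0\|^2+5M\|\eta_+\|^2-C'\frac{b^2}M\|\eta_0\|^2.\label{eq:dirac}
\end{align}
In particular $\mathsf D^2\geq5M$ on forms with $q$ odd. By the index theorem \cite{AS68},
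\[
\dim\ker\mathsf D=\int_Y\ch(K_Y\otimes F)\td(Y)=:d.
\]
The non-zero eigenvalues of $\mathsf D^2$ are the same on even and odd forms, so they are all at least $5M$. Hence $N(K_Y\otimes F,\psi_t;\lambda)\leq d$ for $\lambda<5M$. On the other hand, \eqref{eq:dirac} shows that $\eta\mapsto\eta_0$ maps $\ker\mathsf D$ injectively onto a $(C'b^2/M)$-small space.

This proves the statement for $\psi_t$ with $t$ small. Since $\I(\psi)=\mathcal O_Y$, Lemma~\ref{lem:stable}(ii) with $\underline\varphi=\psi$ gives it for $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RR}}

We prove the equality for $C_0b^2/M\leq\lambda<2M$. Taking $C_0$ large, we may assume that $b/M$ is small in terms of $(X,\omega)$.

\medskip\noindent\emph{Step 1: reduction of the weight.}
We may assume that $\varphi\leq0$. Choose $\tau>0$ with $\I((1+\tau)\varphi)=\I(\varphi)$. Let $\varphi_j$ be the approximants from Theorem~\ref{thm:approx}, and put $\varphi_j'=(1-2^{-j})^{-1}\varphi_j$. For large $j$ we have
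\[
\varphi'_j\geq(1+\tau)\varphi,\qquad\I(\varphi_j')=\I(\varphi),\qquad\alpha+\ddc\varphi_j'\geq-\tfrac M4\omega.
\]
By Lemma~\ref{lem:stable}(ii), it is enough to prove the equality for these $\varphi_j'$.

Resolve $\varphi'_j$ by $\pi:Y\to X$ and take $G$ as in \eqref{eq:G}. For small $\delta>0$, adding $\delta G$ does not change the integer parts of the coefficients in \eqref{eq:resolved}. So it does not change the multiplier ideal. By Lemma~\ref{lem:stable}(ii) again, it is enough to treat $\varphi_j'+\delta G$ with $\delta\leq M/4$ small. We rename this function $\varphi$. It is resolved by $\pi$, and the K\"ahler form $\gamma=\pi^*\omega+2\delta M^{-1}\gamma_1$ satisfies
\begin{equation}\label{eq:gamma}
\gamma\geq\pi^*\omega,\qquad\pi^*(\alpha+M\omega+\ddc\varphi)\geq\tfrac M2\gamma.
\end{equation}

\noindent\emph{Step 2: the count on $Y$.}
Write $E=K_X\otimes E'$. Give $H=\mathcal O(-\lfloor D\rfloor)\subseteq\mathcal O_Y$ the singular metric $e^{-\varphi\circ\pi}$. This is a smooth metric times $e^{-\psi}$, where $\psi=\sum(c_i-\lfloor c_i\rfloor)\log|\sigma_i|^2$. By \eqref{eq:curv} and \eqref{eq:gamma}, Proposition~\ref{prop:snc} applies to $F=\pi^*E'\otimes H$, with $M/2$ in place of $M$. Together with \eqref{eq:GRR} it gives
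\begin{equation}\label{eq:onY}
N(K_Y\otimes F,\psi;\lambda)=\chi(E,\varphi),\qquad 2C_nb^2/M\leq\lambda\leq2M.
\end{equation}

\noindent\emph{Step 3: the upper bound.}
Elements of $\mathcal D(E,\varphi)$ pull back to smooth sections of $K_Y\otimes F$. The $L^2$ norm of an $(n,0)$-form does not depend on the K\"ahler metric. The $L^2$ norm of an $(n,1)$-form decreases when the metric increases. Since $\gamma\geq\pi^*\omega$, pullback preserves $\lambda$-smallness. By Lemma~\ref{lem:stable}(i) and \eqref{eq:onY}, we get $N(E,\varphi;\lambda)\leq\chi(E,\varphi)$ for $\lambda<2M$.

\medskip\noindent\emph{Step 4: the lower bound.}
By \eqref{eq:onY} there is a $(2C_nb^2/M)$-small space $V$ on $Y$ of dimension $\chi(E,\varphi)$. Cover $X$ by the balls $B_i$ of radius $\rho=\rho_0M^{-1/2}$. Apply Lemma~\ref{lem:frame} to $E'$, with $\ddc g_i=\alpha+M\omega$. This gives frames with $|a_i|\leq CbM^{-1/2}\leq1/\rho$.

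Over the weakly pseudoconvex manifold $\pi^{-1}(B_i)$, the components of $s\in V$ are $H$-valued $(n,0)$-forms. They are measured in the metric $e^{-(g_i+\varphi)\circ\pi}$, whose curvature is at least $\frac M2\gamma$. Let $f_i$ be the componentwise holomorphic projection of $s$. Since $\db s=\db_Fs-(\pi^*a_i)s$ and $\gamma\geq\pi^*\omega$, estimate \eqref{eq:L2} gives
\[
\Delta=\sum_i\|s-f_i\|^2\leq\frac CM\Big(\|\db_Fs\|^2+\frac{b^2}M\|s\|^2\Big)\leq C\frac{b^2}{M^2}\|s\|^2.
\]
The forms $f_i$ descend to holomorphic forms on $B_i$, and $s$ descends to a measurable form on $X$, with the same norms. By Lemma~\ref{lem:glue}, $s'=\sum\xi_if_i$ satisfies
\[
\|s'-s\|_\varphi^2\leq C\frac{b^2}{M^2}\|s\|^2_\varphi\leq\frac14\|s\|^2_\varphi,\qquad\|\db_Es'\|^2_\varphi\leq C\frac{b^2}M\|s\|^2_\varphi.
\]
Thus the linear map $s\mapsto s'$ is injective on $V$, and its image is $(4Cb^2/M)$-small. The constants in this step depend only on $(X,\omega)$, so the theorem follows.\qed

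\begin{corollary}\label{cor:mono}
Assume \eqref{eq:curv} with $M\geq1$ and $2C_0b^2\leq M^2$. If $\varphi,\varphi'\in\PSH(X,\alpha)$ and $\varphi\leq\varphi'+O(1)$, then
\[
0\leq\chi(E,\varphi)\leq\chi(E,\varphi').
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:RR} there is an $(M/2)$-small space for $\varphi$ of dimension $\chi(E,\varphi)$. The $\alpha$-psh functions $\varphi_t=\max(\varphi,\varphi'-t)$ decrease to $\varphi$ as $t\to\infty$. By monotone convergence, the same space is $M$-small for $\varphi_t$ when $t$ is large. Since $\I(\varphi_t)=\I(\varphi')$, its dimension is at most $N(E,\varphi_t;M)=\chi(E,\varphi')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ch}}\label{sec:ch}

\subsection{Comparison of Chern characters}

We detect cohomology classes by pairing them with smooth bundles of controlled curvature, in the spirit of Gromov's K-area \cite{Gro96}. Here it is essential that $C_0$ does not depend on the rank.

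\begin{proposition}\label{prop:compare}
Let $\theta_0$ be a smooth closed real $(1,1)$-form. There are $t\geq1$, $C$ and $k_0$ such that the bundles $A_k=A(k\theta_0+kt\omega)$ have the following property. For $k\geq k_0$ and $\varphi,\varphi'\in\PSH(X,k\theta_0)$ with $\varphi\leq\varphi'+O(1)$, we have $\chi(A_k,\varphi)\geq0$ and
\[
\big\|\Psi_k\ch(\I(\varphi'))-\Psi_k\ch(\I(\varphi))\big\|\leq\frac C{k^n}\big(\chi(A_k,\varphi')-\chi(A_k,\varphi)\big).
\]
\end{proposition}

\begin{proof}
The Chern character identifies $K^0(X)\otimes\mathbb Q$ with $H^{\rm even}(X,\mathbb Q)$. Hence there are a homogeneous basis $x_1,\dots,x_m$ of $\bigoplus_{p\geq1}H^{2p}(X,\mathbb R)$ and unitary bundles $F_j^\pm$ with $\ch(F_j^\pm)=\rk F_j^\pm\pm x_j$.

Let $F$ be a bundle of rank $r$ with Chern roots $z=(z_1,\dots,z_r)$. Riemann sums over the standard simplex give
\[
\frac{\Psi_k\ch(S^kF)}{\rk S^kF}=\frac1{\rk S^kF}\sum_{|I|=k}e^{\langle I,z\rangle/k}\longrightarrow\sum_p\frac{(r-1)!}{(r-1+p)!}\,h_p(z).
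\]
Here the $h_p$ are the complete symmetric polynomials, so that $\sum_ph_p(z)=\exp\sum_{l\geq1}(l-1)!\ch_l(F)$. For $F=F_j^\pm$, denote the left side by $y_{j,k}^\pm$. Its limit has the form
\[
y_j^\pm=1\pm a_j^\pm x_j+\text{terms of higher degree},\qquad a_j^\pm>0.
\]

We claim that there are $C$ and $k_0$ such that, for $k\geq k_0$, every linear form $\ell$ on $H^{\rm even}(X,\mathbb R)$ that is non-negative on $1$ and on all $y_{j,k}^\pm$ satisfies
\begin{equation}\label{eq:cone}
\|\ell\|\leq C\ell(1).
\end{equation}
Otherwise, a limit of normalized counterexamples gives $\ell\neq0$ with $\ell(1)=0$ and $\ell(y_j^\pm)\geq0$. Descending induction on the degree of $x_j$ then gives $\ell(x_j)=0$ for all $j$, a contradiction.

The curvature of $S^kF_j^\pm$ has operator norm $O(k)$. So $A_k$ and $A_k\otimes S^kF_j^\pm$ satisfy \eqref{eq:curv} with $\alpha=k\theta_0$, $M=kt$ and $b=C_1k$, where $C_1$ is independent of $k$ and $t$. Fix $t\geq1$ with $t^2\geq2C_0C_1^2$. By Corollary~\ref{cor:mono}, we have $\chi(A_k,\varphi)\geq0$, and \eqref{eq:cone} applies to
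\[
\ell(x)=\int_Xx\cdot\Psi_k\big(\ch(A_k)\td(X)\big)\cdot\Psi_k\big(\ch(\I(\varphi'))-\ch(\I(\varphi))\big).
\]
The middle factor tends to the invertible class $e^{\{\theta_0+t\omega\}}$. The proposition follows by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The sets $\PSH(X,k\omega)$ increase with $k$, so we may assume that $k$ is an integer with $k\geq k_0$. Apply the proposition with $\theta_0=\omega$ and $\varphi'=0$, and note that $\chi(A_k,0)=O(k^n)$. Finiteness follows because the Chern characters lie in the lattice $\ch(K^0(X))$.
\end{proof}

\subsection{Sections near the contact set}

For the lower bound we use the decomposition into small cubes from \cite{Dem85}. The role of the contact set is suggested by Berman's work on Bergman kernels \cite{Ber09}.

\begin{proposition}\label{prop:contact}
Let $\vartheta$ be a K\"ahler form, let $A_k=A(k\vartheta)$, and let $\phi\leq0$ be quasi-psh. For every $\lambda>0$,
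\[
\liminf_{k\to\infty}\frac{n!}{k^n}N(A_k,k\phi;\lambda k)\geq\int_{\{\phi=0\}}\vartheta^n.
\]
\end{proposition}

\begin{proof}
We begin with the flat case. Let $q$ be a positive definite Hermitian form on $\mathbb C^n$, and let $Q_l$ be the open cube of side $l$ centered at $0$. Measure forms in any constant metric. Let $d_l(q)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(Q_l)$ whose non-zero elements satisfy $\int|\db f|^2e^{-q}<\lambda\int|f|^2e^{-q}$. We claim that
\begin{equation}\label{eq:flat}
\liminf_{l\to\infty}\,l^{-2n}d_l(q)\geq\frac1{n!}\int_{Q_1}(\ddc q)^n.
\end{equation}

Fix $\eps\in(0,1)$ and choose linear coordinates with $q=|w|^2$. The ball $\{q<S\}$ has $(\ddc q)^n$-mass $S^n$. The polynomials of degree at most $(1-\eps)S$ form a space of dimension asymptotic to $(1-\eps)^nS^n/n!$. For the probability measure proportional to $|w^I|^2e^{-q}$, the function $q$ has mean and variance $|I|+n$. Monomials are orthogonal on every centered ball. So for large $S$, Chebyshev's inequality shows that each of our polynomials has at least half of its mass in $\{q\leq(1-\eps/2)S\}$.

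Multiply these polynomials by a cutoff function that equals $1$ on this set, is supported in $\{q<S\}$, and has gradient $O(S^{-1/2})$. For large $S$ the resulting space satisfies the required inequality. To obtain \eqref{eq:flat}, fill $Q_1$ up to volume $\eps$ with finitely many disjoint $q$-balls, and dilate by $l$. The centers of the balls do not matter, since a translation changes $q$ by a pluriharmonic function.

We return to $X$, and cover it up to a null set by finitely many disjoint coordinate open sets. Let $\mu$ be Lebesgue measure in these charts. For $l\in\mathbb N$, use in each chart a grid of open cubes of side $l/\sqrt k$, discarding those not contained in the chart. For $x$ in one of the cubes, let $d_{k,l}(x)$ be the supremum of the dimensions of the $\lambda k$-small subspaces of $\W(A_k,k\phi)$ supported in that cube. Put $d_{k,l}=0$ elsewhere. The cubes are disjoint, so
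\begin{equation}\label{eq:bracket}
k^{-n}N(A_k,k\phi;\lambda k)\geq l^{-2n}\int_Xd_{k,l}\,d\mu.
\end{equation}

Let $x$ be a density point of $\{\phi=0\}$ that lies in one of the charts and on no face of any grid. Let $z_k$ be the center of the cube containing $x$, and rescale by $z=z_k+w/\sqrt k$. The functions
\[
\phi_k(w)=k\phi(z_k+w/\sqrt k)
\]
are non-positive, and their complex Hessians are uniformly bounded below. By the choice of $x$, they tend to $0$ in measure on bounded sets. By compactness of psh families, they tend to $0$ in $L^1_{\rm loc}$. If psh functions converge in $L^1_{\rm loc}$ to a smooth function, then their negative exponentials also converge in $L^1_{\rm loc}$ \cite[Main Theorem 0.2]{DK01}. Hence $e^{-\phi_k}\to1$ in $L^1(Q_l)$.

Let $q_x$ be the Hermitian form with $\ddc q_x=\vartheta(x)$. Choose local potentials $g_k$ of $\vartheta$ with $kg_k(z_k+w/\sqrt k)\to q_x(w)$ uniformly on $Q_l$. By Lemma~\ref{lem:frame}, $A_k$ has a frame on the cube with metric $e^{-kg_k}$ and $\db_{A_k}=\db+O(k^{-1/2})$. In this frame, $f\in C_c^\infty(Q_l)$ defines a section $s_k$, and
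\[
\frac{\|\db_{A_k}s_k\|^2_{k\phi}}{k\|s_k\|^2_{k\phi}}\longrightarrow\frac{\int|\db f|^2_{\omega(x)}e^{-q_x}}{\int|f|^2e^{-q_x}},
\]
uniformly for non-zero $f$ in any finite-dimensional space. Thus $\liminf_kd_{k,l}(x)\geq d_l(q_x)$. Apply Fatou's lemma to \eqref{eq:bracket}, first as $k\to\infty$ and then as $l\to\infty$, and use \eqref{eq:flat}.
\end{proof}

\subsection{Existence and identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Let $u\in\PSH(X,\theta)$, and let $u_j$ be given by Theorem~\ref{thm:approx}. Choose $a\geq\eps_1$ so that $\theta_0=\theta+a\omega$ is K\"ahler. Then $u$ and all the $u_j$ are $\theta_0$-psh. Take $t$ and $A_k$ from Proposition~\ref{prop:compare}, and put $\vartheta=\theta_0+t\omega$. The masses $V_j=\int_X\vartheta^n_{u_j}$ decrease \cite{WN19} to a limit $V$. By Lemma~\ref{lem:analytic},
\begin{equation}\label{eq:Vj}
\lim_{k\to\infty}n!\,k^{-n}\chi(A_k,ku_j)=V_j.
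\end{equation}

Fix $\delta\in(0,1)$ and let $\phi=P^{\vartheta-\delta\omega}[u]_\I$. Apply Theorem~\ref{thm:RR} with $\alpha=k(\vartheta-\delta\omega)$, $M=\delta k$ and $b=O(1)$. By \eqref{eq:env}, for large $k$ we get
\[
\chi(A_k,ku)=\chi(A_k,k\phi)=N(A_k,k\phi;\delta k).
\]
Proposition~\ref{prop:contact} and \eqref{eq:env} now give
\[
\liminf_{k\to\infty}n!\,k^{-n}\chi(A_k,ku)\geq\int_{\{\phi=0\}}(\vartheta-\delta\omega)^n\geq\int_X(\vartheta-\delta\omega)^n_\phi\geq V-C\delta.
\]
The last inequality follows from \eqref{eq:massconv} and multilinearity, and $C$ does not depend on $\delta$. So the lower limit is at least $V$. Together with \eqref{eq:Vj}, Lemma~\ref{lem:analytic} and Proposition~\ref{prop:compare}, this yields
\[
\limsup_{k\to\infty}\big\|\Psi_k\ch(\I(ku))-s(u_j)\big\|\leq C(V_j-V).
\]
The right side tends to $0$ as $j\to\infty$. Hence $\Psi_k\ch(\I(ku))$ is a Cauchy sequence, and its limit $s(u)=\sum_ps_p(u)$ equals $\lim_js(u_j)$.

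Write $\theta_j=\theta+\eps_j\omega$. By Lemma~\ref{lem:analytic}, $p!$ times the left side of \eqref{eq:ch} equals
\[
\Gamma_p:=\lim_{j\to\infty}\{(\theta_j)^p_{u_j}\}.
\]
For $p=n$, formula \eqref{eq:ch} is therefore \eqref{eq:massconv}.

Suppose now that $v=P^\theta[u]_\I$ has positive mass. Then $v\leq u_j+O(1)$, and the ratio $m_j=\int_X(\theta_j)^n_v\big/\int_X(\theta_j)^n_{u_j}$ tends to $1$. Choose $\delta_j\to0$ in $(0,1)$ with $\delta_j^n>1-m_j$. By \cite[Lemma 4.3]{DDL21}, this inequality ensures that there are $h_j\in\PSH(X,\theta_j)$ with $(1-\delta_j)u_j+\delta_jh_j\leq v$.

Order $H^{p,p}(X,\mathbb R)$ by the cone of classes of closed positive currents. This cone is closed and contains no line. For this order, the class of a non-pluripolar product increases when the potentials become less singular \cite[Theorem 1.1]{Vu21}. Hence
\[
(1-\delta_j)^p\{(\theta_j)^p_{u_j}\}\leq\{(\theta_j)^p_v\}\leq\{(\theta_j)^p_{u_j}\}.
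\]
Letting $j\to\infty$ gives $\Gamma_p=\{\theta_v^p\}$.
\end{proof}

\begin{remark}
The limits $s_p(u)$ also exist when $X$ is only bimeromorphic to a K\"ahler manifold. Indeed, take a projective modification $\pi:Y\to X$ with $Y$ K\"ahler. The sheaf $K_Y\otimes\I(ku\circ\pi)$ has direct image $K_X\otimes\I(ku)$ and no higher direct images \cite{Mat22}. As in Lemma~\ref{lem:analytic}, we get $s(u)=\pi_*s(u\circ\pi)$.

On a general compact Hermitian manifold $(X,\omega)$, the existence of $s_n(u)$ for all $u$ forces the masses $\int_X(\omega+\ddc v)^n$ of Hermitian forms $\omega+\ddc v$ to be bounded. This condition is studied in \cite{GL22}, and we do not know whether it is sufficient.

To see that it is necessary, suppose that $\omega+\ddc v_j>0$ has mass at least $j2^{jn}$. Below, $c>0$ denotes dimensional constants. For small $\rho$ there are at least $c\rho^{-2n}j2^{jn}$ disjoint coordinate balls of radius $\rho$ on which this form is almost Euclidean. In each ball, add to $v_j$ a cut-off logarithmic pole of Lelong number $c\rho^2$. After normalization we get $w_j\in\PSH(X,\omega)$ with $\sup w_j=0$, finitely many poles, and $\sum_x\nu(w_j,x)^n\geq cj2^{jn}$. Put $u=\sum_{j\geq1}2^{-j}w_j$. The tails of this series have uniformly small Lelong numbers, so $\I(ku)$ has finite colength by Skoda's lemma. This colength equals $-\int_X\ch_n(\I(ku))$. Since $\I(ku)\subseteq\I(k2^{-j}w_j)$, it is at least $cjk^n$ for each $j$ and all large $k$. So $s_n(u)$ does not exist.
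\end{remark}

\section{Proof of Theorem~\ref{thm:vol}}\label{sec:vol}

Theorems~\ref{thm:ch} and~\ref{thm:RR} compute the counting function after a positive twist. The next lemma adds or removes such a twist at a small cost in dimension.

\begin{lemma}\label{lem:twist}
Let $A$ be a unitary line bundle with smooth sections $\tau_1,\dots,\tau_m$ such that, everywhere on $X$,
\[
\sum_l\big(|\tau_l|+|\db_A\tau_l|\big)\leq K,\qquad\max_l|\tau_l|\geq1/K.
\]
Then for all $E$, $\varphi$, $\lambda\geq0$ and $\eps\in(0,1)$,
\[
N\big(E\otimes A,\varphi;8K^4(\lambda+1)/\eps\big)\geq(1-\eps)N(E,\varphi;\lambda).
\]
Every $A$ has such sections for some $K$. For $A=A(M\omega)$ with $M$ large, $K$ can be chosen independent of $M$.
\end{lemma}

\begin{proof}
Let $V$ be $\lambda$-small, of finite dimension $d$. Put $\tau=\sum z_l\tau_l$, where the $z_l$ are independent and uniformly distributed in the unit disc, and let $Z=\{|\tau|^2<\eps/(2K^2)\}$. Given $x\in X$, condition on all coefficients except one for which $|\tau_l(x)|\geq1/K$. This shows that $x\in Z$ with probability at most $\eps/2$.

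By Fubini's theorem, for some choice of $\tau$ the Hermitian form $\|s\|^2_{\varphi,Z}$ on $(V,\|\cdot\|_\varphi)$ has trace at most $\eps d/2$. It is then bounded by $\frac12\|s\|^2_\varphi$ on a subspace of dimension at least $(1-\eps)d$. On this subspace,
\[
\|s\otimes\tau\|^2_\varphi\geq\frac\eps{4K^2}\|s\|_\varphi^2,\qquad\|\db_{E\otimes A}(s\otimes\tau)\|^2_\varphi\leq2K^2(\lambda+1)\|s\|^2_\varphi.
\]
This proves the inequality.

For a fixed $A$, take finitely many smooth sections with no common zero. For $A=A(M\omega)$ we use Donaldson's peak sections \cite{Don96}. On a ball of fixed radius around any $x\in X$, the form $\omega$ has a potential $g_x$ uniformly comparable to $\operatorname{dist}(x,\cdot)^2$. Lemma~\ref{lem:frame} gives a frame $e_x$ with $|e_x|^2=e^{-Mg_x}$ and $|\db_Ae_x|\leq C|e_x|$. Multiplying by a cutoff function independent of $M$, we get a global section $\tau_x$ with
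\[
|\tau_x|+|\db_A\tau_x|\leq Ce^{-M\operatorname{dist}(x,\cdot)^2/C},
\]
and with $|\tau_x|\geq1/C$ within distance $M^{-1/2}$ of $x$. Now let $x$ run through a maximal $M^{-1/2}$-separated set. The sum of the Gaussians is then bounded independently of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Put $E_k=T\otimes L_k$, and consider the polynomial
\[
f(\delta)=r\int_Xe^{\{\theta+\delta\omega\}}s(u).
\]
By Theorem~\ref{thm:ch}, $f(0)$ is the right side of \eqref{eq:vol}. For every $M$, the bundle $E_k\otimes A(M\omega)$ satisfies \eqref{eq:curv} with $\alpha=k\theta$ and with $b$ independent of $k$ and $M$. So Theorem~\ref{thm:RR} gives $M_0$ such that
\begin{equation}\label{eq:twisted}
N(E_k\otimes A(M\omega),ku;M)=\chi(E_k\otimes A(M\omega),ku)\qquad\text{for all $k$ and all }M\geq M_0.
\end{equation}

For the upper bound, fix $\delta,\eps\in(0,1)$ and take $M=\delta k$. Since $\lambda_k=o(k)$, Lemma~\ref{lem:twist} and \eqref{eq:twisted} give, for large $k$,
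\[
(1-\eps)N(E_k,ku;\lambda_k)\leq\chi(E_k\otimes A(\delta k\omega),ku)=f(\delta)k^n+o(k^n).
\]
For the lower bound, take $M=M_0$ and apply Lemma~\ref{lem:twist} with the fixed line bundle $A(M_0\omega)^{-1}$. Since $\lambda_k\to\infty$, for large $k$ we get
\[
N(E_k,ku;\lambda_k)\geq(1-\eps)\chi(E_k\otimes A(M_0\omega),ku)=(1-\eps)f(0)k^n+o(k^n).
\]
Letting $\delta$ and $\eps$ tend to $0$ proves \eqref{eq:vol}.

Finally, suppose that $\theta_u\geq\delta\omega$ for some $\delta>0$. Then Theorem~\ref{thm:RR} applies directly to $E_k$, with $\alpha=k(\theta-\delta\omega)$, $M=\delta k$ and $b=O(1)$. For large $k$ and $C/k\leq\lambda\leq\delta k$ it gives
\[
N(E_k,ku;\lambda)=\chi(E_k,ku)=f(0)k^n+o(k^n),
\]
which proves the last assertion.
\end{proof}

\begin{thebibliography}{LMMW26}
\footnotesize
\setlength{\itemsep}{0pt}

\bibitem[AH62]{AH62} M. F. Atiyah and F. Hirzebruch. Analytic cycles on complex manifolds. \emph{Topology} 1 (1962).

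\bibitem[AS68]{AS68} M. F. Atiyah and I. M. Singer. The index of elliptic operators III. \emph{Ann. of Math.} 87 (1968).

\bibitem[Ber09]{Ber09} R. Berman. Bergman kernels and equilibrium measures for line bundles over projective manifolds. \emph{Amer. J. Math.} 131 (2009).

\bibitem[BSW23]{BSW23} J.-M. Bismut, S. Shen and Z. Wei. \emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}. Progr. Math. 347, Birkh\"auser, 2023.

\bibitem[Bon98]{Bon98} L. Bonavero. In\'egalit\'es de Morse holomorphes singuli\`eres. \emph{J. Geom. Anal.} 8 (1998).

\bibitem[BU96]{BU96} D. Borthwick and A. Uribe. Almost complex structures and geometric quantization. \emph{Math. Res. Lett.} 3 (1996).

\bibitem[Bou02]{Bou02} S. Boucksom. On the volume of a line bundle. \emph{Internat. J. Math.} 13 (2002).

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi. Monge--Amp\`ere equations in big cohomology classes. \emph{Acta Math.} 205 (2010).

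\bibitem[Cao14]{Cao14} J. Cao. Numerical dimension and a Kawamata--Viehweg--Nadel-type vanishing theorem on compact K\"ahler manifolds. \emph{Compos. Math.} 150 (2014).

\bibitem[CSWZ26]{CSWZ26} H. Chen, G. Shao, W. Wang and X. Zhou. Cohomology growth for pseudoeffective line bundles on compact K\"ahler manifolds. arXiv:2611.33601.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza and C. H. Lu. Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity. \emph{Anal. PDE} 11 (2018).

\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza and C. H. Lu. The metric geometry of singularity types. \emph{J. Reine Angew. Math.} 771 (2021).

\bibitem[DX22]{DX22} T. Darvas and M. Xia. The closures of test configurations and algebraic singularity types. \emph{Adv. Math.} 397 (2022).

\bibitem[DX24a]{DX24a} T. Darvas and M. Xia. The volume of pseudoeffective line bundles and partial equilibrium. \emph{Geom. Topol.} 28 (2024). arXiv:2112.03827.

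\bibitem[DX24b]{DX24b} T. Darvas and M. Xia. The trace operator of quasi-plurisubharmonic functions on compact K\"ahler manifolds. arXiv:2403.08259.

\bibitem[Dem82]{Dem82} J.-P. Demailly. Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. \emph{Ann. Sci. \'Ec. Norm. Sup.} 15 (1982).

\bibitem[Dem85]{Dem85} J.-P. Demailly. Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie. \emph{Ann. Inst. Fourier} 35 (1985).

\bibitem[Dem12]{Dem12} J.-P. Demailly. \emph{Analytic methods in algebraic geometry}. International Press, 2012.

\bibitem[Dem15]{Dem15} J.-P. Demailly. On the cohomology of pseudoeffective line bundles. In \emph{Complex geometry and dynamics}, Abel Symp. 10, Springer, 2015.

\bibitem[DK01]{DK01} J.-P. Demailly and J. Koll\'ar. Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds. \emph{Ann. Sci. \'Ec. Norm. Sup.} 34 (2001).

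\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u aun. Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold. \emph{Ann. of Math.} 159 (2004).

\bibitem[Don96]{Don96} S. K. Donaldson. Symplectic submanifolds and almost-complex geometry. \emph{J. Differential Geom.} 44 (1996).

\bibitem[Fin26]{Fin26} S. Finski. Kodaira--Iitaka dimension and multiplicity: an analytic perspective. arXiv:2603.22194.

\bibitem[Gro96]{Gro96} M. Gromov. Positive curvature, macroscopic dimension, spectral gaps and higher signatures. In \emph{Functional analysis on the eve of the 21st century II}, Birkh\"auser, 1996.

\bibitem[GZ15]{GZ15} Q. Guan and X. Zhou. A proof of Demailly's strong openness conjecture. \emph{Ann. of Math.} 182 (2015).

\bibitem[GL22]{GL22} V. Guedj and C. H. Lu. Quasi-plurisubharmonic envelopes 2: bounds on Monge--Amp\`ere volumes. \emph{Algebr. Geom.} 9 (2022).

\bibitem[Lae02]{Lae02} L. Laeng. \emph{Estimations spectrales asymptotiques en g\'eom\'etrie hermitienne}. Thesis, Universit\'e Grenoble I, 2002.

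\bibitem[LMMW26]{LMMW26} B. Liu, X. Ma, G. Marinescu and H. Wang. Heat kernel asymptotics for sequences of holomorphic line bundles. arXiv:2612.02019.

\bibitem[MM02]{MM02} X. Ma and G. Marinescu. The spin$^c$ Dirac operator on high tensor powers of a line bundle. \emph{Math. Z.} 240 (2002).

\bibitem[MM07]{MM07} X. Ma and G. Marinescu. \emph{Holomorphic Morse inequalities and Bergman kernels}. Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[Mat14]{Mat14} S. Matsumura. A Nadel vanishing theorem via injectivity theorems. \emph{Math. Ann.} 359 (2014).

\bibitem[Mat22]{Mat22} S. Matsumura. Injectivity theorems with multiplier ideal sheaves for higher direct images under K\"ahler morphisms. \emph{Algebr. Geom.} 9 (2022).

\bibitem[Pop13]{Pop13} D. Popovici. Transcendental K\"ahler cohomology classes. \emph{Publ. Res. Inst. Math. Sci.} 49 (2013).

\bibitem[Vu21]{Vu21} D.-V. Vu. Relative non-pluripolar product of currents. \emph{Ann. Global Anal. Geom.} 60 (2021).

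\bibitem[WN19]{WN19} D. Witt Nystr\"om. Monotonicity of non-pluripolar Monge--Amp\`ere masses. \emph{Indiana Univ. Math. J.} 68 (2019).

\bibitem[Xia26]{Xia26} M. Xia. \emph{Singularities in global pluripotential theory}. arXiv:2611.33697.

\end{thebibliography}
\end{document}
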